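\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools}
\usepackage{tikz-cd}
\usepackage{hyperref}
\hypersetup{breaklinks, colorlinks}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introthm}{Theorem \ref{mainthm}}

\numberwithin{equation}{section}

\newcommand{\D}{\mathbf{D}^{\mathrm{b}}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
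\newcommand{\coker}{\operatorname{coker}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\sExt}{\mathscr{E}\kern -1pt xt}
\newcommand{\sTor}{\mathscr{T}\kern -2pt or}

\title[Nodal quintic del Pezzo threefolds as hyperplane sections]{Derived categories of nodal quintic del Pezzo threefolds via hyperplane sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
    We give a short proof of Xie's Kawamata type semiorthogonal decomposition for nodal quintic del Pezzo threefolds, which treats one, two and three nodes at once and uses no birational geometry. The proof restricts an exceptional collection from $\Gr(2,5)$ and determines its orthogonal complement from a four-term exact sequence.
\end{abstract}
\maketitle

\section{Introduction}
The smooth quintic del Pezzo threefold is one of the few Fano threefolds of Picard rank $1$ with a full exceptional collection \cite{orlv5}. For singular varieties, Kalck--Pavic--Shinder \cite{kps} proposed a substitute for such collections, modelled on examples of Kawamata \cite{kawa}. A \textit{Kawamata type semiorthogonal decomposition} of $\D(X)$ is a semiorthogonal decomposition (SOD) into admissible subcategories, of which the first consists of perfect complexes (and may be zero) and the others are bounded derived categories of finite dimensional algebras. In this paper we give a direct construction of such SODs for nodal quintic del Pezzo threefolds over an algebraically closed field $\kk$ of characteristic $0$.

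Up to isomorphism there are three such threefolds $X_1, X_2, X_3$, where $X_m$ has $m$ nodes \cite{pro}. The algebras that occur were found by Burban \cite{bur} in the derived categories of chains of projective lines. They are $R_0=\kk$ and, for $n\geqslant 1$,
\begin{equation}\label{rn}
    R_n= \kk \left\{\left.
    \begin{tikzcd}
        \bullet \arrow[bend left]{r}{\alpha_1} & \bullet \arrow[bend left]{l}{\beta_1} \arrow[draw=none, yshift=-0.5ex]{r}{\dots} & \bullet \arrow[bend left]{r}{\alpha_n} & \bullet \arrow[bend left]{l}{\beta_n}
    \end{tikzcd}
    \right|\;
    \alpha_i\beta_i=0,\ \beta_i\alpha_i=0,\ 1\leqslant i\leqslant n
    \right\}.
\end{equation}
We prove the following statement. Its last assertion is the main theorem of Xie \cite{xie}.

\begin{introthm}
    Let $m\in\{1,2,3\}$ and write $m=p+q$ with $0\leqslant p,q\leqslant 2$. Then $\D(X_m)$ has an admissible semiorthogonal decomposition $\langle \D(R_p), \D(R_q), \O_{X_m}, \O_{X_m}(1)\rangle$. In particular,
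    \begin{equation*}
        \D(X_m)=\langle \D(R_{m-1}), \D(R_1), \O_{X_m}, \O_{X_m}(1)\rangle .
    \end{equation*}
\end{introthm}

Apart from standard homological algebra we quote only two results. One says that $X_m$ is a linear section of $\Gr(2,5)$. The other says that $\Gr(2,5)$ has a full exceptional collection made of twists of $\O$ and of the tautological bundle $\cU$.

The key step is the study of $\cB=\langle \O,\cU^\vee,\O(1),\cU^\vee(1)\rangle^\perp\subset\D(X_m)$. Viewing $X_m$ as a hyperplane section of a smooth fourfold, we see that $\cB$ is generated by sheaves $F$ which fit into exact sequences
\begin{equation*}
    0\to F(-1)\to \O(-1)^{2r}\to \cU^{r}\to F\to 0 .
\end{equation*}
Dimension shifting gives $\Ext^k(F,G)\cong\Ext^{k+4}(F(2),G)$ for any two such sheaves. On a threefold with isolated singularities, $\Ext$ groups of degree at least $4$ are computed at the singular points. So all morphisms between these sheaves are determined at the nodes, and it follows that $\cB$ is generated by mutually orthogonal sheaves $P_1,\dots,P_m$, one for each node. Two mutations then give
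\begin{equation}\label{introsod}
    \D(X_m)=\langle\, \underbrace{\cU, P_1,\dots,P_p}_{\D(R_p)},\ \underbrace{P_{p+1},\dots,P_m,\cQ^\vee}_{\D(R_q)},\ \O,\ \O(1)\,\rangle,
\end{equation}
where $\cQ$ is the tautological quotient bundle. A single formal criterion identifies both bracketed subcategories.

\subsection{Organization of the paper}
In \S\ref{presec} we recall some facts on admissible subcategories and prove the criterion for a category to be $\D(R_n)$ (Proposition \ref{criterion}). In \S\ref{geometry} we construct the fourfold and the sheaves $P_i$ by linear algebra. In \S\ref{derivedcat} we describe $\cB$ and prove the theorem.

\subsection{Related work}
The two earlier constructions of Kawamata type SODs for $X_m$ are birational. Xie \cite{xie} resolves one node to get a quadric surface fibration, relates its even Clifford algebra to a chain of projective lines (with a separate argument for $m=3$), and descends the resulting SOD along a Verdier localization. Pavic--Shinder \cite{ps} find a suitable line on $X_m$, identify the blow-up of this line with the blow-up of a possibly nodal quadric along a possibly nodal curve, and compare the two blow-up formulas by mutations. Their method also gives the variant with $R_0$ and $R_2$ for $m=2$. In both papers the algebras come from earlier theorems on nodal curves and threefolds \cite{bur,kawa}. None of these constructions or theorems is used here.

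The sheaves $P_i$ are $\P^{\infty,2}$-objects in the sense of Kuznetsov--Shinder \cite{ks}. The existence of an SOD of $\D(X_m)$ into $m$ such objects and four exceptional objects, as in (\ref{introsod}) without the brackets, is not new: see \cite[\S6.3]{ks}, where resolutions of singularities are used, and the introduction of \cite{xie}, which points out that it also follows from homological projective duality. Our contribution is the direct proof of this SOD and the passage from it to the algebras $R_n$.

Several techniques are borrowed. The study of a hyperplane section by pushing forward into the category generated by an exceptional pair appears in Belmans--Kuznetsov--Smirnov \cite[\S2]{bks}. The four-term sequence expresses Eisenbud's periodicity for matrix factorizations \cite{eis}. For smooth sections, the dimension shift is a form of the Calabi--Yau property in \cite{kuzcy}, and the fullness that we deduce from it is known \cite[\S6.1]{kuzhs}. In the proof of Proposition \ref{criterion}, the objects $M_i$ are the canonical self-extensions of \cite{ks}, and the objects $T_i$ are universal extensions, used to build a tilting object as in \cite{hp,kawa}.

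\subsection{Notations}
We write $\D(Z)$ for the bounded derived category of coherent sheaves on a projective scheme $Z$, and $\D(R)$ for that of finite dimensional right modules over an algebra $R$. Sheaves are coherent. We put $\Ext^\bullet=\bigoplus_{k\in\mathbb{Z}}\Ext^k$, write $\sExt^k$ for local Ext sheaves, and omit shifts when composing morphisms. Angle brackets denote the triangulated subcategory generated by their contents. In an SOD there are no nonzero morphisms from right to left. The orthogonals of $\cA$ are $\cA^\perp=\{F \mid \Ext^\bullet(\cA,F)=0\}$ and ${}^\perp\cA=\{F \mid \Ext^\bullet(F,\cA)=0\}$.

Let $V$ be a $5$-dimensional vector space. On $\Gr(2,V)$ we have the tautological subbundle $\cU$, the quotient bundle $\cQ$ and the Pl\"ucker line bundle $\O(1)=\det\cU^\vee$. We use the same symbols for their restrictions to subvarieties. Note that $\cU(1)\cong\cU^\vee$ and that there is an exact sequence
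\begin{equation}\label{taut}
    0\to\cQ^\vee\to V^\vee\otimes\O\to\cU^\vee\to 0 .
\end{equation}

\section{Preliminaries}\label{presec}
\subsection{Admissible subcategories and mutations}\label{facts}
A subcategory is \textit{admissible} if its inclusion has both adjoints, and an SOD is admissible if all its components are. Let $Z$ be a Gorenstein projective variety. The following facts are standard \cite{bon,bk}.

(a) A semiorthogonal sequence of admissible subcategories generates an admissible subcategory.

(b) Let $\cE\subset\D(Z)$ be generated by an exceptional collection of vector bundles. Then $\cE$ and $\cE^\perp$ are admissible and
\begin{equation*}
    \D(Z)=\langle \cE^\perp,\cE\rangle=\langle \cE\otimes\omega_Z,\cE^\perp\rangle .
\end{equation*}
Smoothness is not needed here, because Serre duality $\Ext^k(E,F)^\vee\cong\Ext^{\dim Z-k}(F,E\otimes\omega_Z)$ holds for every vector bundle $E$ and every $F\in\D(Z)$.

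(c) For an exceptional vector bundle $E$, the left mutation $F\mapsto\Cone(\RHom(E,F)\otimes E\to F)$ is an equivalence ${}^\perp\langle E\rangle\to\langle E\rangle^\perp$.

\subsection{A criterion for Burban's algebras}
\begin{prop}\label{criterion}
    Let $0\leqslant n\leqslant 2$. Let $E$ be an exceptional sheaf on a projective variety and let $e_i\colon S_i\hookrightarrow E$, $1\leqslant i\leqslant n$, be subsheaves such that

    (1) $\Ext^\bullet(S_i,S_i)=\kk[\theta_i]$ is a polynomial ring with $\deg\theta_i=2$, and $\Ext^\bullet(S_i,S_j)=0$ for $i\neq j$;

    (2) $\Ext^\bullet(E,S_i)=0$ and $\Ext^\bullet(S_i,E)=\kk e_i$.

    \noindent Then $\cA=\langle S_1,\dots,S_n,E\rangle$ is equivalent to $\D(R_n)$.
\end{prop}
\begin{proof}
    We first construct a sheaf $T\in\cA$ with $\Ext^\bullet(T,T)\cong R_n$. Below $i,j$ denote distinct indices in $\{1,\dots,n\}$. Define $M_i$ by the triangle
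    \begin{equation}\label{mi}
        S_i[1]\xrightarrow{u_i}M_i\xrightarrow{v_i}S_i\xrightarrow{\theta_i}S_i[2].
    \end{equation}
    By (1) and (2), its long exact sequences give $\Ext^\bullet(E,M_i)=\Ext^\bullet(M_i,S_j)=0$ and the bases
    \begin{equation*}
        \Ext^\bullet(M_i,S_i)=\kk v_i,\qquad \Ext^\bullet(M_i,E)=\kk e_iv_i\oplus\kk\eta_i,
    \end{equation*}
    where $\eta_i$ has degree $1$ and $\eta_iu_i=e_i$. Define $T_i$ by the triangle
    \begin{equation}\label{ti}
        E\xrightarrow{f_i}T_i\xrightarrow{w_i}M_i\xrightarrow{\eta_i}E[1],
    \end{equation}
    and put $g_i=e_iv_iw_i\colon T_i\to E$. The object $T_i$ is a sheaf, since $\cH^{-1}(T_i)=\ker e_i=0$. From (\ref{ti}) we get $\Ext^\bullet(T_i,S_j)=0$ and the bases
    \begin{equation}\label{homs}
        \Ext^\bullet(T_i,S_i)=\kk v_iw_i,\qquad \Ext^\bullet(E,T_i)=\kk f_i,\qquad \Ext^\bullet(T_i,E)=\kk g_i .
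    \end{equation}
    For the last one, note that the connecting map sends $\id_E$ to $\eta_i$.

    Since $\Ext^\bullet(T_i,M_j)=0$, the space $\Ext^\bullet(T_i,T_j)\cong\Ext^\bullet(T_i,E)$ has the basis $f_jg_i$. By (\ref{mi}) the space $\Ext^\bullet(T_i,M_i)$ has the basis $u_iv_iw_i$, $w_i$, in degrees $-1$ and $0$. Composition with $\eta_i$ sends these to $g_i$ and $0$. Hence (\ref{ti}) gives $\Ext^\bullet(T_i,T_i)=\kk$ and $f_ig_i=0$. Also $g_if_i=0$, because $w_if_i=0$.

    Let $T=E\oplus\bigoplus_i T_i$. We have shown that $\Ext^\bullet(T,T)$ lies in degree $0$ and has a basis consisting of the identities of the summands and the maps $f_i$, $g_i$, $f_jg_i$. Label the vertices of the quiver (\ref{rn}) by $T_1,E,T_2$ in this order, omitting $T_i$ for $i>n$, and send the arrows to the maps $f_i,g_i$. The relations hold, and the paths that never turn back, which form a basis of $R_n$, go to the basis above. Thus $\End(T)\cong R_n$.

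    Now let $\Psi=\RHom(T,-)$. By (\ref{homs}), $\Psi(S_i)$ is the simple $R_n$-module at the vertex $T_i$, and $\Psi(E)$ is a module having every simple module as a composition factor exactly once. So $\Psi$ maps $\cA$ to $\D(R_n)$ and its image generates $\D(R_n)$. It remains to show that
    \begin{equation*}
        \Ext^k(F,G)\to\Ext^k(\Psi F,\Psi G)
    \end{equation*}
    is bijective for all $k$ and all $F,G\in\cA$. This holds for $F=T$, as both sides are then $H^k(\Psi G)$. So it holds for $F=E$ and $F=T_i$, and hence for $F=M_i$. For $F=S_i$ both sides vanish when $k\ll 0$. Ascending induction on $k$ completes the proof: apply the five lemma to the map from the exact sequence
    \begin{equation*}
        \Ext^{k-1}(M_i,G)\to\Ext^{k-2}(S_i,G)\to\Ext^{k}(S_i,G)\to\Ext^{k}(M_i,G)\to\Ext^{k-1}(S_i,G)
    \end{equation*}
    to the corresponding sequence for $\Psi M_i$, $\Psi S_i$ and $\Psi G$.
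\end{proof}

\section{Geometry of Linear Sections of the Grassmannian}\label{geometry}
In this section we place $X=X_m$ in a smooth fourfold and attach a sheaf to each of its nodes $a_1,\dots,a_m$.

A \textit{quintic del Pezzo threefold} is a projective threefold with terminal singularities such that $-K=2H$ for an ample Cartier divisor $H$ with $H^3=5$. The linear system $|H|$ embeds it in $\P^6$, and unless it is a cone it is a complete intersection $\Gr(2,5)\cap\P^6\subset\P^9$ \cite[Proposition 2.2 and Theorem 1.2(v)]{kp}. The nodal threefold $X$ is not a cone, since its tangent spaces have dimension at most $4$. So $X\subset\Gr(2,V)$ is the zero scheme of a $3$-dimensional space of skew forms
\begin{equation*}
    L\subset\Lambda^2V^\vee=H^0(\Gr(2,V),\O(1)),
\end{equation*}
and $\omega_X\cong\O(-2)$.

\begin{prop}\label{setup}
    (i) There is a chain $X=Z_3\subset Z_4\subset Z_5\subset Z_6=\Gr(2,V)$, each member a hyperplane section of the next, such that $Z_4$ and $Z_5$ are smooth.

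    (ii) Let $\iota\colon X\hookrightarrow Z_4$ be the inclusion. For each $i$ there is a sheaf $P_i$ on $X$, invertible on $X\setminus\{a_i\}$ but not at $a_i$, with an exact sequence on $Z_4$
    \begin{equation}\label{pi}
        0\to\O(-1)^2\xrightarrow{\phi_i}\cU\to\iota_*P_i\to 0 .
    \end{equation}

    (iii) If $F$ is a sheaf on $X$ and $\sExt^k(F,P_i)=0$ for $k\gg 0$, then the stalk of $F$ at $a_i$ has finite projective dimension.
\end{prop}
\begin{proof}
    (i) Suppose that a skew form $\lambda$ vanishes at $[U]\in\Gr(2,V)$, and let $u_1,u_2$ be a basis of $U$. The differential of $\lambda$ at $[U]$ sends $f\in\Hom(U,V/U)$ to $\lambda(fu_1,u_2)+\lambda(u_1,fu_2)$. It is zero if and only if $U\subset\ker\lambda$. For $\lambda\neq 0$ this forces $\lambda$ to have rank $2$.

    The tangent space of $X$ at a node $a_i=[U_i]$ has dimension $4$. So up to a scalar there is exactly one nonzero $\lambda_i\in L$ with $U_i\subset\ker\lambda_i$. Conversely, let $\lambda\in L$ have rank $2$. It vanishes on the plane $\Gr(2,\ker\lambda)\cong\P^2$, so the scheme $\Gr(2,\ker\lambda)\cap X$ is cut out of this plane by two linear equations. It is therefore a nonempty linear subspace. All its points are singular on $X$, so it is a single reduced point, and this point is a node.

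    Thus $[\lambda_1],\dots,[\lambda_m]$ are the only forms of rank $2$ in the plane $\P(L)$. Choose a line in $\P(L)$ avoiding them, and a point on this line. Their zero schemes $Z_4\subset Z_5$ are smooth of dimensions $4$ and $5$ by the Jacobian criterion.

    (ii) Let $N_i\subset V^\vee$ be the annihilator of $\ker\lambda_i$, so that $\dim N_i=2$ and $\lambda_i$ spans $\Lambda^2N_i$. Let $\phi_i$ be the evaluation map $N_i\otimes\O\to\cU^\vee$ on $Z_4$, twisted by $\O(-1)$. Its determinant is $\lambda_i$, which is an equation of $X$ in $Z_4$ by the choice of the line. So $\phi_i$ is injective and its cokernel is annihilated by $\lambda_i$. This defines $P_i$. The zero scheme of $\phi_i$ is
    \begin{equation}\label{zero}
        \Gr(2,\ker\lambda_i)\cap Z_4=\Gr(2,\ker\lambda_i)\cap X=\{a_i\}.
    \end{equation}
    Hence $\phi_i$ has rank $1$ on $X\setminus\{a_i\}$ and rank $0$ at $a_i$, which proves (ii).

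    (iii) Near $a_i$ write $\phi_i=\left(\begin{smallmatrix}x&y\\ z&w\end{smallmatrix}\right)$. As the scheme (\ref{zero}) is reduced, $x,y,z,w$ are regular parameters of $Z_4$ at $a_i$. The local ring $A=\O_{X,a_i}=\O_{Z_4,a_i}/(xw-yz)$ is a Gorenstein domain, and $B=A/(x,y)$ is regular with parameters $z,w$. Let $P$ and $N$ be the stalks of $P_i$ and $F$ at $a_i$. The second generator of $P$ gives an exact sequence
    \begin{equation*}
        0\to A\to P\to B\to 0,
    \end{equation*}
    where the first map is injective because $P$ has rank $1$ and $B$ is torsion. Since $A$ has finite injective dimension, the hypothesis gives $\Ext^k_A(N,B)=0$ for $k\gg0$. The Koszul complex of $z,w$ is a finite resolution of $\kk$ by free $B$-modules. So $\Ext^k_A(N,\kk)=0$ for $k\gg 0$, that is, $N$ has finite projective dimension.
\end{proof}

\section{Derived Categories of Linear Sections of the Grassmannian}\label{derivedcat}
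We prove the main theorem in three steps. First we restrict an exceptional collection along the chain $Z_6\supset\dots\supset Z_3$ (Lemma \ref{restrict}). Next we show that its orthogonal complement on $X$ is generated by the sheaves $P_i$ (Propositions \ref{local} and \ref{generate}). Finally we mutate and apply Proposition \ref{criterion}.

For $3\leqslant n\leqslant 6$ let $\cE_n$ denote the sequence of vector bundles
\begin{equation*}
    \O,\ \cU^\vee,\ \O(1),\ \cU^\vee(1),\ \dots,\ \O(n-2),\ \cU^\vee(n-2),
\end{equation*}
and let $\cB_n=\langle\cE_n\rangle^\perp\subset\D(Z_n)$.

\begin{thm}[{\cite[Theorem 4.1 and Lemma 3.5]{kuzgr}}]\label{grass}
    The sequence $\cE_6$ is a full exceptional collection on $\Gr(2,V)$, and $H^\bullet(\Gr(2,V),\cU^\vee)=V^\vee$, in degree $0$.
\end{thm}

\begin{lemma}\label{restrict}
    Let $n\in\{3,4,5\}$. Write $Z=Z_n$, $W=Z_{n+1}$, and let $\iota\colon Z\hookrightarrow W$ be the inclusion.

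    (i) The sequence $\cE_n$ is exceptional on $Z$, and $H^\bullet(Z,\cU^\vee)=V^\vee$.

    (ii) The category $\cB_n$ contains the cohomology sheaves of its objects. A sheaf $F$ on $Z$ lies in $\cB_n$ if and only if for some $r\geqslant 0$ there is an exact sequence on $W$
    \begin{equation}\label{twoterm}
        0\to\O(-1)^{2r}\to\cU^r\to\iota_*F\to 0 .
    \end{equation}

    (iii) Let $F,G\in\cB_n$ be sheaves. There is an exact sequence on $Z$
    \begin{equation}\label{fourterm}
        0\to F(-1)\to\O(-1)^{2r}\to\cU^r\to F\to 0 .
    \end{equation}
    If $\epsilon_j\in\Ext^2(F(j),F(j-1))$ is the class of its twist by $\O(j)$, then composition with $\epsilon_1\cdots\epsilon_{n-1}$ is an isomorphism
    \begin{equation}\label{shift}
        \Ext^k(F,G)\cong\Ext^{k+2n-2}(F(n-1),G)\qquad\text{for all } k\in\mathbb{Z}.
    \end{equation}

    (iv) For $n=4,5$ the collection $\cE_n$ is full on $Z$.
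\end{lemma}
\begin{proof}
    We use descending induction on $n$. By Theorem \ref{grass} or by the previous step, $\cE_{n+1}$ is a full exceptional collection on $W$ and $H^\bullet(W,\cU^\vee)=V^\vee$. Twisting by $\O(-1)$ gives
    \begin{equation}\label{sodw}
        \D(W)=\langle \O(-1),\cU,\cE_n\rangle,\qquad \Ext^\bullet_W(\O(-1),\cU)=V^\vee .
    \end{equation}

    (i) For $E,E'$ in $\cE_n$ there is a triangle
    \begin{equation*}
        \RHom_W(E,E'(-1))\to\RHom_W(E,E')\to\RHom_Z(E,E').
    \end{equation*}
    Suppose that $E'$ equals or precedes $E$, or that $(E,E')=(\O,\cU^\vee)$. Then $E'(-1)$ strictly precedes $E$ in (\ref{sodw}), so the first term vanishes and the other two agree.

    (ii) By adjunction and (\ref{sodw}), an object $F\in\D(Z)$ lies in $\cB_n$ if and only if $\iota_*F\in\langle\O(-1),\cU\rangle$. In particular, a sheaf with a resolution (\ref{twoterm}) lies in $\cB_n$. Conversely, let $F$ be any object of $\cB_n$. Then $\iota_*F$ is the cone of a morphism from a sum of shifts of $\O(-1)$ to a sum of shifts of $\cU$. Since $\Ext^\bullet_W(\O(-1),\cU)$ lies in degree $0$, this morphism has the form $\bigoplus_k\psi_k[-k]$ for maps of sheaves $\psi_k\colon\O(-1)^{d_k}\to\cU^{r_k}$. As $\iota_*F$ vanishes outside $Z$, each $\psi_k$ is an isomorphism outside $Z$. Hence $\psi_k$ is injective, $d_k=2r_k$, and $\coker\psi_k\cong\iota_*\cH^k(F)$. So every $\cH^k(F)$ has a resolution (\ref{twoterm}).

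    (iii) Restricting (\ref{twoterm}) to $Z$ gives (\ref{fourterm}), because $\sTor_1^{\O_W}(\iota_*F,\O_Z)\cong F(-1)$. The middle terms of the twist of (\ref{fourterm}) by $\O(j)$ are sums of copies of $\O(j-1)$ and $\cU^\vee(j-1)$. For $1\leqslant j\leqslant n-1$ these bundles belong to $\cE_n$, so $\Ext^\bullet(-,G)$ vanishes on them. Thus $\epsilon_j$ induces isomorphisms $\Ext^k(F(j-1),G)\cong\Ext^{k+2}(F(j),G)$ for all $k$. Composing them gives (\ref{shift}).

    (iv) Here $Z$ is smooth of dimension $n<2n-2$. For a sheaf $F\in\cB_n$ we get
    \begin{equation*}
        \Hom(F,F)\cong\Ext^{2n-2}(F(n-1),F)=0 .
    \end{equation*}
    So $\cB_n=0$ by (ii), and $\cE_n$ is full by \S\ref{facts}(b).
\end{proof}

From now on $\cB=\cB_3\subset\D(X)$. On $X$ the argument for (iv) no longer shows that morphisms vanish, but it shows that they are determined at the nodes. Fix a section $s$ of $\O_X(1)$ that vanishes at no node. For a sheaf $F\in\cB$ choose a sequence (\ref{fourterm}), and let $\theta_F\in\Ext^2(F,F)$ be the composition $F\xrightarrow{s}F(1)\xrightarrow{\epsilon_1}F[2]$.

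\begin{prop}\label{local}
    Let $F,G\in\cB$ be sheaves.

    (i) We have $\Ext^k(F,G)=0$ for odd $k$, and composition with $\theta_F$ is an isomorphism $\Ext^k(F,G)\to\Ext^{k+2}(F,G)$ for all $k\geqslant0$.

    (ii) We have $\Hom(F,G)=0$ if and only if $\sExt^k(F,G)=0$ for all $k\gg0$.
\end{prop}
\begin{proof}
    The middle terms of (\ref{fourterm}) are locally free, so $\epsilon_1$ induces isomorphisms
    \begin{equation*}
        \sExt^k(F,G)\cong\sExt^{k+2}(F(1),G),\qquad k\geqslant 1 .
    \end{equation*}
    On the smooth locus of $X$ these sheaves vanish for $k>3$, hence for all $k\geqslant1$. So they are supported at the nodes, where $s$ trivializes $\O(1)$. Writing $C^k=H^0(X,\sExt^k(F,G))$, we obtain isomorphisms
    \begin{equation}\label{period}
        \theta_F\colon C^k\xrightarrow{\ \cong\ }C^{k+2},\qquad k\geqslant 1 .
    \end{equation}

    Consider the spectral sequence $E_2^{a,b}=H^a(X,\sExt^b(F(2),G))\Rightarrow\Ext^{a+b}(F(2),G)$. Its terms vanish when $a,b>0$ and when $a>3$. Hence the edge map $\Ext^b(F(2),G)\to E_2^{0,b}$ is surjective for $b=3$ and bijective for $b\geqslant4$. Combining it with (\ref{shift}) for $n=3$, we get maps
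    \begin{equation*}
        \rho_k\colon\Ext^k(F,G)\xrightarrow[\cong]{\ \epsilon_1\epsilon_2\ }\Ext^{k+4}(F(2),G)\longrightarrow E_2^{0,k+4}\xrightarrow[\cong]{\ s^2\ }C^{k+4}
    \end{equation*}
    which are surjective for $k=-1$ and bijective for $k\geqslant0$. Multiplication by $s$ is a natural transformation, so $\epsilon_1\epsilon_2s^2=\theta_F^2$. Thus $\rho_k(\xi)$ is the image of $\xi\theta_F^2$ in $C^{k+4}$, and $\rho_{k+2}(\xi\theta_F)=\rho_k(\xi)\theta_F$.

    Since $F$ and $G$ are sheaves, $\Ext^{-1}(F,G)=0$. So $C^3=0$, and by (\ref{period}) we have $C^k=0$ for all odd $k$. Now (i) follows from (\ref{period}) and the bijectivity of $\rho_k$ for $k\geqslant 0$. For even $k\geqslant 2$ we have $C^k\cong C^4\cong\Hom(F,G)$. This gives (ii), as a sheaf with finite support is zero if it has no nonzero sections.
\end{proof}

\begin{prop}\label{generate}
    The category $\cB$ is generated by $P_1,\dots,P_m$. Moreover, $\Ext^\bullet(P_i,P_i)$ is the polynomial ring $\kk[\theta_{P_i}]$, and $\Ext^\bullet(P_i,P_j)=0$ for $i\neq j$.
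\end{prop}
\begin{proof}
    We have $P_i\in\cB$ by (\ref{pi}) and Lemma \ref{restrict}(ii). The kernel and cokernel of a map between sheaves in $\cB$ lie in $\cB$, being the cohomology sheaves of its cone. Every sheaf in $\cB$ is torsion free by (\ref{fourterm}). As $P_i$ has rank $1$, it follows that every nonzero map to $P_i$ from a sheaf in $\cB$ is surjective.

    In particular, a nonzero map $P_j\to P_i$ is a surjection of torsion free sheaves of rank $1$, hence an isomorphism. This forces $i=j$ by Proposition \ref{setup}(ii). It also shows that $\End(P_i)$ is a finite dimensional division algebra, hence equal to $\kk$. The claims on $\Ext^\bullet$ now follow from Proposition \ref{local}(i).

    Let $F\in\cB$ be a sheaf with $\Hom(F,P_i)=0$ for all $i$. By Propositions \ref{local}(ii) and \ref{setup}(iii), $F$ has finite projective dimension at every node. So $\sExt^k(F,F)=0$ for $k\gg0$, and Proposition \ref{local}(ii) gives $\Hom(F,F)=0$, that is, $F=0$. Therefore every nonzero sheaf in $\cB$ surjects onto some $P_i$, with kernel a sheaf in $\cB$ of smaller rank. By induction on the rank, every sheaf in $\cB$ is an iterated extension of the $P_i$. These sheaves generate $\cB$ by Lemma \ref{restrict}(ii).
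\end{proof}

\begin{cor}\label{finesod}
    The bundles $\cU$ and $\cQ^\vee$ are exceptional on $X$, and there is an admissible semiorthogonal decomposition
    \begin{equation}\label{sodx}
        \D(X)=\langle \cU,P_1,\dots,P_m,\cQ^\vee,\O,\O(1)\rangle .
    \end{equation}
    The spaces $\Ext^\bullet(\cU,P_i)$ and $\Ext^\bullet(P_i,\cQ^\vee)$ are one-dimensional and lie in degree $0$.
\end{cor}
\begin{proof}
    By \S\ref{facts}(b) the category $\cB$ is admissible, and since $\cU^\vee(1)\otimes\omega_X\cong\cU$ we have
    \begin{equation*}
        \D(X)=\langle\cB,\O,\cU^\vee,\O(1),\cU^\vee(1)\rangle=\langle\cU,\cB,\O,\cU^\vee,\O(1)\rangle .
    \end{equation*}
    By Lemma \ref{restrict}(i) and (\ref{taut}), the left mutation of $\cU^\vee$ through $\O$ is $\cQ^\vee[1]$. By Proposition \ref{generate}, $\cB$ is the orthogonal direct sum of the categories $\langle P_i\rangle$, so these are admissible too. This gives (\ref{sodx}).

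    We compute the two spaces on $W=Z_4$. Adjunction, (\ref{pi}) and (\ref{sodw}) give
    \begin{equation*}
        \Ext^\bullet_X(\cU,P_i)\cong\Ext^\bullet_W(\cU,\iota_*P_i)\cong\Ext^\bullet_W(\cU,\cU)=\kk .
    \end{equation*}
    For the second space we have
    \begin{equation*}
        \Ext^k_X(P_i,\cQ^\vee)\cong\Ext^{k+1}_W(\iota_*P_i(1),\cQ^\vee)\cong\Ext^{k+1}_W(\cU^\vee,\cQ^\vee)\cong\Ext^k_W(\cU^\vee,\cU^\vee).
    \end{equation*}
    The first isomorphism is Grothendieck duality, as $\iota^!\cQ^\vee\cong\cQ^\vee(1)|_X[-1]$. The second uses (\ref{pi}) twisted by $\O(1)$ and the vanishing $H^\bullet(W,\cQ^\vee)=0$, which follows from (\ref{taut}) and $H^\bullet(W,\cU^\vee)=V^\vee$. The third uses (\ref{taut}) and $\Ext^\bullet_W(\cU^\vee,\O)=0$. Since $\cU^\vee$ is exceptional on $W$, the claim follows.
\end{proof}

\begin{thm}\label{mainthm}
    Let $m\in\{1,2,3\}$ and write $m=p+q$ with $0\leqslant p,q\leqslant 2$. Then $\D(X_m)$ has an admissible semiorthogonal decomposition $\langle \D(R_p), \D(R_q), \O_{X_m}, \O_{X_m}(1)\rangle$. In particular,
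    \begin{equation*}
        \D(X_m)=\langle \D(R_{m-1}), \D(R_1), \O_{X_m}, \O_{X_m}(1)\rangle .
    \end{equation*}
\end{thm}
\begin{proof}
    Let $\cA_1=\langle\cU,P_1,\dots,P_p\rangle$ and $\cA_2=\langle P_{p+1},\dots,P_m,\cQ^\vee\rangle$. By Corollary \ref{finesod} and \S\ref{facts}(a), we have an admissible SOD
    \begin{equation*}
        \D(X)=\langle\cA_1,\cA_2,\O,\O(1)\rangle .
    \end{equation*}

    A nonzero map $P_i\to\cQ^\vee$ is injective, since both sheaves are torsion free and $P_i$ has rank $1$. By Proposition \ref{generate} and Corollary \ref{finesod}, the subsheaves $P_{p+1},\dots,P_m$ of $E=\cQ^\vee$ satisfy the hypotheses of Proposition \ref{criterion}. Hence $\cA_2\cong\D(R_q)$.

    For $i\leqslant p$ let $S_i\subset\cU$ be the kernel of the surjection $\cU\to P_i$ on $X$ given by (\ref{pi}). Then $\cA_1=\langle S_1,\dots,S_p,\cU\rangle$. This surjection spans $\Ext^\bullet(\cU,P_i)$, so $S_i[1]$ is the left mutation of $P_i$ through $\cU$. By \S\ref{facts}(c), the $S_i$ inherit condition (1) of Proposition \ref{criterion} from the $P_i$, and $\Ext^\bullet(\cU,S_i)=0$. Finally, $\Ext^\bullet(P_i,\cU)=0$ gives $\Ext^\bullet(S_i,\cU)\cong\Ext^\bullet(\cU,\cU)=\kk$. So Proposition \ref{criterion} applies with $E=\cU$, and $\cA_1\cong\D(R_p)$.

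    The last assertion is the case $(p,q)=(m-1,1)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bks} P.~Belmans, A.~Kuznetsov, and M.~Smirnov. Derived categories of the Cayley plane and the coadjoint Grassmannian of type F. arXiv:2005.01989.

\bibitem{bon} A.~I. Bondal. Representations of associative algebras and coherent sheaves. \textit{Izv. Akad. Nauk SSSR Ser. Mat.}, 53(1):25--44, 1989.

\bibitem{bk} A.~I. Bondal and M.~M. Kapranov. Representable functors, Serre functors, and mutations. \textit{Izv. Akad. Nauk SSSR Ser. Mat.}, 53(6):1183--1205, 1989.

\bibitem{bur} I.~Burban. Derived categories of coherent sheaves on rational singular curves. In \textit{Representations of finite dimensional algebras and related topics in Lie theory and geometry}, Fields Inst. Commun. 40. Amer. Math. Soc., 2004.

\bibitem{eis} D.~Eisenbud. Homological algebra on a complete intersection, with an application to group representations. \textit{Trans. Amer. Math. Soc.}, 260(1):35--64, 1980.

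\bibitem{hp} L.~Hille and M.~Perling. Tilting bundles on rational surfaces and quasi-hereditary algebras. \textit{Ann. Inst. Fourier (Grenoble)}, 64:625--644, 2014.

\bibitem{kps} M.~Kalck, N.~Pavic, and E.~Shinder. Obstructions to semiorthogonal decompositions for singular threefolds I: K-theory. arXiv:1910.09531.

\bibitem{kawa} Y.~Kawamata. Semi-orthogonal decomposition of a derived category of a 3-fold with an ordinary double point. arXiv:1903.00801.

\bibitem{kuzhs} A.~Kuznetsov. Hyperplane sections and derived categories. \textit{Izv. Math.}, 70(3):447--547, 2006.

\bibitem{kuzgr} A.~Kuznetsov. Exceptional collections for Grassmannians of isotropic lines. \textit{Proc. Lond. Math. Soc. (3)}, 97(1):155--182, 2008. arXiv:math/0512013.

\bibitem{kuzcy} A.~Kuznetsov. Calabi--Yau and fractional Calabi--Yau categories. \textit{J. Reine Angew. Math.}, 753:239--267, 2019.

\bibitem{kp} A.~Kuznetsov and Yu.~Prokhorov. On higher-dimensional del Pezzo varieties. \textit{Izv. Math.}, 87(3), 2023. arXiv:2206.01549.

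\bibitem{ks} A.~Kuznetsov and E.~Shinder. Categorical absorptions of singularities and degenerations. \textit{\'Epijournal G\'eom. Alg\'ebrique}, special volume in honour of C.~Voisin, Article 12, 2023. arXiv:2207.06477.

\bibitem{orlv5} D.~O. Orlov. Exceptional set of vector bundles on the variety $V_5$. \textit{Vestnik Moskov. Univ. Ser. I Mat. Mekh.}, (5):69--71, 1991.

\bibitem{ps} N.~Pavic and E.~Shinder. Derived categories of nodal del Pezzo threefolds. arXiv:2108.04499.

\bibitem{pro} Yu.~Prokhorov. $G$-Fano threefolds, I. \textit{Adv. Geom.}, 13(3):389--418, 2013.

\bibitem{xie} F.~Xie. Nodal quintic del Pezzo threefolds and their derived categories. arXiv:2108.03186.
\end{thebibliography}
\end{document}
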